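# A short proof of the Panyushev–Yakimova theorem on periodic automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panyushev and Yakimova attached a Poisson-commutative algebra to a finite-order automorphism of a semisimple Lie algebra. They proved, under two hypotheses, that it is a polynomial algebra of maximal transcendence degree. We deduce this from Kostant's regularity criterion and one elementary lemma on matrix pencils. Their maximality and Gaudin quantisation theorems follow quickly. An independent appendix shows that one of the two hypotheses always holds, as they conjectured.

## 1. The theorem

The field $\Bbbk$ is algebraically closed of characteristic $0$. Let $\mathfrak g$ be a semisimple Lie algebra and $\vartheta$ an automorphism of order $m\ge2$. Fix a primitive $m$-th root of unity $\zeta$, and let $\mathfrak g_i$ $(0\le i<m)$ be the $\zeta^i$-eigenspace of $\vartheta$. Put
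$$l=\operatorname{rk}\mathfrak g,\qquad 2N=\dim\mathfrak g-l,\qquad 2N_0=\dim\mathfrak g_0-\operatorname{rk}\mathfrak g_0,\qquad b=l+N-N_0 .$$
The number $b$ is denoted by $\boldsymbol b(\mathfrak g,\vartheta)$ in [PY1].

Let $\varphi_s$ act on $\mathfrak g_i$ as $s^i$, and extend it multiplicatively to $S(\mathfrak g)=\Bbbk[\mathfrak g^*]$. Thus $\varphi_\zeta=\vartheta$. Split the Lie bracket as $[\,,]_0+[\,,]_\infty$, where on $\mathfrak g_i\times\mathfrak g_j$ the first summand is $[\,,]$ if $i+j<m$ and is zero otherwise. The brackets $[\,,]_t=[\,,]_0+t[\,,]_\infty$ and $[\,,]_\infty$ define Lie algebras $\mathfrak g_{(t)}$, $t\in\mathbb P^1$. For $s\neq0$ we have $[x,y]_{s^m}=\varphi_s^{-1}[\varphi_sx,\varphi_sy]$.

Let $\mathcal Z_\times\subset S(\mathfrak g)$ be generated by the Poisson centres of the $S(\mathfrak g_{(t)})$ with $t\ne0,\infty$. Let $\mathcal Z\supset\mathcal Z_\times$ be generated by the centres for all $t$ with $\operatorname{ind}\mathfrak g_{(t)}=l$.

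For homogeneous generators $H_1,\dots,H_l$ of $S(\mathfrak g)^{\mathfrak g}$, write $\varphi_sH_j=\sum_i s^iH_{j,i}$. The algebra $\mathcal Z_\times$ is generated by the $\varphi_sH_j$ with $s\ne0$, hence by the *bi-homogeneous components* $H_{j,i}$. Let $H_j^\bullet$ be the nonzero component with the largest $i$. The $H_j$ form a *good generating system* (g.g.s.) if $H_1^\bullet,\dots,H_l^\bullet$ are algebraically independent.

**Theorem 1.**

(a) *$\mathcal Z_\times$ is a Poisson-commutative subalgebra of $S(\mathfrak g)^{\mathfrak g_0}$. Every such subalgebra has transcendence degree at most $b$.*

(b) *$\operatorname{tr.deg}\mathcal Z_\times=b$ if and only if $\operatorname{ind}\mathfrak g_{(0)}=l$.*

(c) *If there is a g.g.s., then there is one consisting of $\vartheta$-eigenvectors. For any g.g.s. of eigenvectors, the nonzero $H_{j,i}$ freely generate $\mathcal Z_\times$.*

### Previous work

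The main theorem of Panyushev and Yakimova [PY1, Theorem 4.6] assumes both that a g.g.s. exists and that $\operatorname{ind}\mathfrak g_{(0)}=l$. It concludes that $\mathcal Z_\times$ has maximal transcendence degree and is freely generated as in (c). So it is contained in Theorem 1.

Theirs is the only proof I know, and the sequel [PY2] quotes the result from there. It has three stages.

1. Compute the index of $\mathfrak g_{(\infty)}$ through a normal form for coadjoint orbits, and then the rank of the Lie–Poisson form on a generic stabiliser (Theorem 3.2, Lemma 3.5).
2. Apply a criterion from the theory of skew-symmetric pencils to obtain the transcendence degree (Proposition 3.9, Theorem 3.10).
3. Count the components, using the degree criterion for a g.g.s. from [Y1], an exchange argument, and a formula for the eigenvalues of $\vartheta$ on the invariants (Theorem 4.2, Lemmas 4.4 and 4.5).

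Algebraic independence follows because the two numbers agree.

### What is new

We prove directly that the differentials of the components are linearly independent, and use none of the results just listed. The whole proof is §§2–3, and it treats inner and outer automorphisms together. It also separates the hypotheses: (c) needs no assumption on the index, and (b) is an equivalence. In §4 we recover Theorems 3.10, 5.4, 6.1 and 7.4 of [PY1].

The appendix proves that $\operatorname{ind}\mathfrak g_{(0)}=l$ for every $\vartheta$. It uses heavier tools, and nothing in §§2–4 depends on it.

Lemma 2 is a classical fact about Kronecker's minimal bases [Ga, Fo], which we prove without normal forms. Minimal indices have been used to study degrees of invariants and the argument shift method [BZ, BIK]. The idea of rescaling Kostant's identity, used in Step 3 below, comes from [Y1].

### Classical input

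Apart from the Jacobian criterion, the proof of Theorem 1 uses two facts. For $\eta\in\mathfrak g^*$ put $\pi_\eta(x,y)=\eta([x,y])$. Call $\eta$ *regular* if $\pi_\eta$ has the maximal rank $2N$, and *singular* otherwise.

**(F1)** [Ko] The algebra $S(\mathfrak g)^{\mathfrak g}$ is freely generated by $l$ homogeneous elements. At a regular $\eta$, their differentials form a basis of $\ker\pi_\eta$. The singular set has codimension $3$.

**(F2)** [Ka, Ch. 8] The subalgebra $\mathfrak g_0$ is reductive and contains a regular semisimple element of $\mathfrak g$.

## 2. A lemma on pencils

**Lemma 2.** *Let $A,B\colon V\to W$ be linear maps of finite-dimensional spaces, and let $v_1,\dots,v_l\in V[u]$. Suppose that $v_1(a),\dots,v_l(a)$ are linearly independent for every $a\in\Bbbk$, and span $\ker(A+aB)$ for $a\neq0$. Write $v_j=\sum_{k=0}^{\delta_j}v_{jk}u^k$, where $\delta_j=\deg v_j$.*

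(i) *If the leading coefficients $v_{j\delta_j}$ are linearly independent, then so are all the $v_{jk}$.*

(ii) *In any case, the $v_{jk}$ span a space of dimension $l+\deg(v_1\wedge\dots\wedge v_l)$.*

*Proof.* The $v_j$ form a basis of $\ker(A+uB)$ over $\Bbbk(u)$. A polynomial vector in this kernel has polynomial coordinates in that basis, since a pole at $a$ would give a linear relation among the $v_j(a)$.

(i) Suppose that $\sum c_{jk}v_{jk}=0$, and put $f_j=\sum_{k=0}^{\delta_j}c_{jk}u^{-k}$. Then $\sum f_jv_j$ has constant term zero, so
$$\sum f_jv_j=y_-+uy_+,\qquad y_-\in u^{-1}V[u^{-1}],\quad y_+\in V[u].$$
Apply $A+uB$. The left side gives $0$, while $y_-$ gives only exponents $\le0$ and $uy_+$ gives only exponents $\ge1$. Hence $y_+$ lies in the kernel, and $y_+=\sum g_jv_j$ with $g_j\in\Bbbk[u]$. Therefore
$$y_-=\sum(f_j-ug_j)\,v_j .$$
Every nonzero summand on the right has degree $\ge0$, because all exponents in $f_j-ug_j$ are $\ge-\delta_j$. By hypothesis the leading terms cannot cancel. Since $y_-$ has only negative exponents, $f_j=ug_j$ for all $j$. This forces $f_j=0$.

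(ii) If the leading coefficients are independent, the wedge has degree $\sum\delta_j$, and (i) applies. Otherwise take a nontrivial relation $\sum c_jv_{j\delta_j}=0$, and choose $i$ with $c_i\ne0$ and $\delta_i$ maximal. Replace $v_i$ by $\sum c_ju^{\delta_i-\delta_j}v_j$. This lowers $\delta_i$, and it preserves the hypotheses, the span of the coefficients and the degree of the wedge. Now induct on $\sum\delta_j$. ∎

## 3. Proof of Theorem 1

For $\xi\in\mathfrak g^*$ and $s\in\Bbbk$ put
$$\xi_s=\xi\circ\varphi_s,\qquad A(x,y)=\xi([x,y]_\infty),\qquad B(x,y)=\xi([x,y]_0).$$
Here $\varphi_0$ is the projection onto $\mathfrak g_0$, and $A+B=\pi_\xi$. The definitions and the chain rule give
$$(A+s^mB)(\varphi_sx,\varphi_sy)=s^m\pi_{\xi_s}(x,y),\qquad d_\xi(\varphi_sH)=\varphi_s(d_{\xi_s}H).\tag{1}$$
In particular, $d_\xi(\varphi_sH)\in\ker(A+s^mB)$ for $H\in S(\mathfrak g)^{\mathfrak g}$ and $s\ne0$.

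For a subalgebra $\mathcal A\subset S(\mathfrak g)$, let $d_\xi\mathcal A\subset\mathfrak g$ be the space of differentials of its elements at $\xi$. For generic $\xi$ its dimension is $\operatorname{tr.deg}\mathcal A$.

### Step 1. The differentials satisfy the hypotheses of Lemma 2

Let $H_1,\dots,H_l$ be any homogeneous generators with $\vartheta H_j=\zeta^{r_j}H_j$, where $0\le r_j<m$. Such generators exist because $\vartheta$ has finite order. Then $H_{j,i}=0$ unless $i\equiv r_j \pmod m$. Define
$$v_j(u)=\sum_{k\ge0}u^k\,d_\xi H_{j,\,r_j+km},\qquad\text{so that}\qquad s^{r_j}v_j(s^m)=\varphi_s(d_{\xi_s}H_j).\tag{2}$$
The coefficients of the $v_j$ span $d_\xi\mathcal Z_\times$.

Call $\xi$ *admissible* if $\xi_s$ is regular for all $s\in\Bbbk$, including $s=0$. By (F1), the $\xi$ for which some $\xi_s$ with $s\neq 0$ is singular lie in a closed set of codimension $\ge2$. By (F2), the $\xi$ with $\xi_0$ singular form a proper closed set. So a generic $\xi$ is admissible.

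Let $\xi$ be admissible. For $a\ne0$, the $v_j(a)$ form a basis of $\ker(A+aB)$ by (1), (2) and (F1). To treat $a=0$, take $\mathfrak g_i$-components in (2):
$$(d_{\xi_s}H_j)_i=s^{r_j-i}\,v_j(s^m)_i .$$
The left side is polynomial in $s$, so $v_j(0)_i=0$ for $i>r_j$. Setting $s=0$ and using $i<m$, we obtain
$$d_{\xi_0}H_j\in\mathfrak g_{r_j},\qquad v_j(0)\in d_{\xi_0}H_j+\bigoplus_{i<r_j}\mathfrak g_i .$$
The $d_{\xi_0}H_j$ are independent by (F1), so the $v_j(0)$ are independent by triangularity. Thus Lemma 2 applies at every admissible $\xi$.

### Step 2. Proof of (c)

Suppose that the eigenvectors $H_j$ form a g.g.s. For generic $\xi$, the vectors $d_\xi H_j^\bullet$ are independent, and they are the leading coefficients of the $v_j$. By Lemma 2(i), the differentials of all nonzero $H_{j,i}$ are linearly independent. So these generators of $\mathcal Z_\times$ are algebraically independent.

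Given an arbitrary g.g.s., replace each $H_j$ by its projection to the $\vartheta$-eigenspace containing $H_j^\bullet$. The new polynomials are $\mathfrak g$-invariant and have the same top components, so they are algebraically independent. They also have the same degrees, so they generate $S(\mathfrak g)^{\mathfrak g}$ by comparison of Hilbert series. They form a g.g.s. of eigenvectors.

### Step 3. Proof of (b)

Identify $\Lambda^l\mathfrak g$ with $\Lambda^{2N}\mathfrak g^*$ by a volume form. Powers of 2-forms will be exterior powers. For regular $\eta$, both $\pi_\eta^N$ and $d_\eta H_1\wedge\dots\wedge d_\eta H_l$ are nonzero top-degree forms on $\mathfrak g/\ker\pi_\eta$. Their ratio has no zeros or poles outside a set of codimension $3$, so it is constant. Rescaling the volume form gives Kostant's identity
$$\pi_\eta^N=d_\eta H_1\wedge\dots\wedge d_\eta H_l\qquad(\eta\in\mathfrak g^*).$$

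Put $\eta=\xi_s$ and apply (1) and (2). Since $\det\varphi_s$ is a power of $s$, there is an integer $e$, independent of $\xi$, such that
$$(A+s^mB)^N=s^e\,v_1(s^m)\wedge\dots\wedge v_l(s^m).\tag{3}$$

To find $e$, let $\xi$ correspond under the Killing form to an element $h\in\mathfrak g_0$ as in (F2). Then $\xi_s=\xi$ for all $s$. So $\xi$ is admissible, and the wedge in (3) is nonzero at $s=0$. The forms $B$ and $A$ are the restrictions of $\pi_\xi$ to the complementary subspaces $\mathfrak g_0$ and $\bigoplus_{i>0}\mathfrak g_i$, extended by zero. Their ranks are $2N_0$ and $2N-2N_0$, because the centraliser of $h$ in $\mathfrak g_0$ is a Cartan subalgebra of $\mathfrak g_0$. Hence $(A+uB)^N=u^{N_0}\pi_\xi^N$, and $e=mN_0$.

Now (3) and Lemma 2(ii) give, for every admissible $\xi$,
$$\dim d_\xi\mathcal Z_\times=l-N_0+\deg_u(A+uB)^N.\tag{4}$$
This equals $b$ exactly when $B^N\ne0$. By (1), each $u^{-1}A+B$ has rank at most $2N$, and hence so does $B$. Therefore $B^N\neq0$ for generic $\xi$ if and only if $\operatorname{ind}\mathfrak g_{(0)}=l$.

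### Step 4. Proof of (a)

This part is standard, and the bound is a case of [MY, Prop. 1.1].

Since $\varphi_s$ commutes with $\operatorname{ad}\mathfrak g_0$, we have $\mathcal Z_\times\subset S(\mathfrak g)^{\mathfrak g_0}$. For generic $s,s'$, the vectors $d_\xi(\varphi_sH_i)$ and $d_\xi(\varphi_{s'}H_j)$ are orthogonal for both $A+s^mB$ and $A+s'^mB$, hence for $A+B$. Thus $\{\varphi_sH_i,\varphi_{s'}H_j\}=0$ identically in $s,s'$.

Let $\mathcal A\subset S(\mathfrak g)^{\mathfrak g_0}$ be Poisson-commutative and let $\xi$ be generic. Choose $U\subset\mathfrak g_0$ of dimension $2N_0$ on which $\pi_\xi$ is nondegenerate. Then $d_\xi\mathcal A$ is an isotropic subspace of $U^\perp$. On $U^\perp$ the form $\pi_\xi$ has rank $2N-2N_0$ and an $l$-dimensional kernel. Hence $\dim d_\xi\mathcal A\le l+N-N_0=b$. ∎

## 4. Maximality and Gaudin subalgebras

First, $\mathcal Z$ *is algebraic over* $\mathcal Z_\times$. Indeed, for generic $\xi$ the $l$-planes $\ker(A+uB)$, $u\ne0$, lie in $d_\xi\mathcal Z_\times$. So do their limits at $u=0$ and $u=\infty$, which lie in $\ker A$ and $\ker B$ respectively. If $\mathfrak g_{(\infty)}$ or $\mathfrak g_{(0)}$ has index $l$, the corresponding limit is the whole kernel, so it contains the differentials of the corresponding centre. Thus $d_\xi\mathcal Z=d_\xi\mathcal Z_\times$. Together with Theorem 1(b), this gives [PY1, Theorem 3.10].

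Together with Theorem 1, the next statement gives [PY1, Theorem 5.4].

**Corollary 3.** *Suppose that $\mathcal Z_\times$ is generated by $b$ homogeneous elements, and that the sets $\{\xi: B^N=0\}$ and $\{\xi:\xi_0\text{ is singular}\}$ have codimension $\ge2$. Then $\mathcal Z_\times=\mathcal Z$, and this is a maximal Poisson-commutative subalgebra of $S(\mathfrak g)^{\mathfrak g_0}$. In particular it contains $S(\mathfrak g_0)^{\mathfrak g_0}$.*

*Proof.* By (4), the generators $Q_1,\dots,Q_b$ have independent differentials outside a set of codimension $\ge2$. By Theorem 1(a), it suffices to show that any $f\in S(\mathfrak g)$ algebraic over $\mathcal Z_\times$ lies in $\mathcal Z_\times$. This is [PPY, Theorem 1.1], and we include a proof.

Algebraicity means that $df\wedge dQ_1\wedge\dots\wedge dQ_b=0$, so we may assume that $f$ is homogeneous of positive degree. Write $df=\sum a_i\,dQ_i$. The $a_i$ are regular outside codimension $2$, so they are polynomials, of degree less than $\deg f$. Differentiating the minimal equation of $f$ shows that $a_i\in\Bbbk(Q_1,\dots,Q_b,f)$. By induction on the degree, $a_i\in\mathcal Z_\times$. Euler's formula now gives $(\deg f)f=\sum(\deg Q_i)\,a_iQ_i\in\mathcal Z_\times$. ∎

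Now let $\mathfrak g=\mathfrak h^m$ with $\mathfrak h$ simple, and let $\vartheta(x_1,\dots,x_m)=(x_m,x_1,\dots,x_{m-1})$. Put $z_a=\zeta^{1-a}$. Let $F_1,\dots,F_r$ be basic invariants of $\mathfrak h$, of degrees $d_1,\dots,d_r$.

The Gaudin algebra is defined through the Feigin–Frenkel centre $\mathfrak z\subset U(t^{-1}\mathfrak h[t^{-1}])^{\mathfrak h}$. As in [PY1], we use the following properties from [FF]: $\mathfrak z$ is commutative, it is stable under $\tau=-d/dt$, and it contains elements $S_j$ whose symbols are the copies of $F_j$ in $S(\mathfrak ht^{-1})$. The Gaudin algebra is $\mathcal G=\rho(\mathfrak z)\subset U(\mathfrak g)$, where $\rho(xt^{k})=(z_1^kx,\dots,z_m^kx)$.

**Corollary 4** ([PY1, Theorems 6.1 and 7.4]). *For the cyclic permutation, $\mathcal Z$ is a polynomial algebra in $b$ variables and a maximal Poisson-commutative subalgebra of $S(\mathfrak g)^{\mathfrak g_0}$. Moreover, $\operatorname{gr}\mathcal G=\mathcal Z$.*

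*Proof.* Here $\mathfrak g_i=\{(z_1^ix,\dots,z_m^ix):x\in\mathfrak h\}$. For $\xi=(\xi^{(1)},\dots,\xi^{(m)})$, use the coordinates $\eta_i=\sum_az_a^i\xi^{(a)}\in\mathfrak h^*$, with $i$ taken modulo $m$. Put $\eta(s)=\sum_{i=0}^{m-1}s^i\eta_i$. The $a$-th entry of $\xi_s$ is $\eta(s/z_a)/m$. Hence $\mathcal Z_\times$ is generated by the coefficients $F_{j,k}$ in
$$F_j(\eta(s))=\sum_{k=0}^{(m-1)d_j}s^kF_{j,k}(\xi).$$
Since $2\sum d_j=\dim\mathfrak h+r$, their number is $r+(m-1)\sum d_j=b$.

The form $B$ is block anti-triangular, with $m$ antidiagonal blocks $\pi_{\eta_{m-1}}$. So $B^N\ne0$ whenever $\eta_{m-1}$ is regular. Also, $\xi_0$ is regular whenever $\eta_0$ is. By (F1) for $\mathfrak h$, Theorem 1(b) and Corollary 3 apply. Thus the $F_{j,k}$ freely generate $\mathcal Z$, and $\mathcal Z$ is maximal.

Next, $e^{\lambda\tau}(xt^{-1})=\sum_{k\ge0}\lambda^kxt^{-k-1}$. So the degree-$d_j$ symbol of $\rho(e^{\lambda\tau}S_j)\in\mathcal G[[\lambda]]$ is
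$$F_j\Big(\sum_{k\ge0}\lambda^k\eta_{-k-1}\Big)=F_j\Big(\frac{\lambda^{m-1}\eta(1/\lambda)}{1-\lambda^m}\Big)=(1-\lambda^m)^{-d_j}\sum_k\lambda^{(m-1)d_j-k}F_{j,k}.$$
Multiplying by $(1-\lambda^m)^{d_j}$ shows that $\mathcal Z\subset\operatorname{gr}\mathcal G$. Since $\operatorname{gr}\mathcal G$ is a Poisson-commutative subalgebra of $S(\mathfrak g)^{\mathfrak g_0}$, maximality gives equality. ∎

For a bi-Hamiltonian treatment of other Gaudin algebras, see [Y2].

## Appendix. The index hypothesis always holds

**Theorem 5.** *For every $\vartheta$, $\operatorname{ind}\mathfrak g_{(0)}=l$. Consequently $\operatorname{tr.deg}\mathcal Z_\times=b$ always.*

This is [PY2, Conjecture 3.1]. The known cases include $m\le3$, gradings in which $\mathfrak g_1$ contains a regular element, inner automorphisms of $\mathfrak{sl}_n$, and all automorphisms of $\mathfrak{so}_n$ and $G_2$; see [PY2]. I know of no earlier general proof. Step A adapts the classical dimension count for the Steinberg variety to loop groups, in the spirit of [KL].

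*Proof.* The index is unchanged by field extension, so assume that $\Bbbk$ is uncountable. Let $G$ be the adjoint group of $\mathfrak g$, and put $O=\Bbbk[[z]]$, $K=\Bbbk((z))$ and $K_0=\Bbbk((z^m))$. Let $\sigma$ act on $\mathfrak g(K)$ by $(\sigma X)(z)=\vartheta X(\zeta^{-1}z)$, and compatibly on $G(K)$. Put
$$L=\mathfrak g(K)^\sigma,\qquad L_a=L\cap z^a\mathfrak g(O),\qquad\Gamma=G(K)^\sigma,\qquad P=G(O)^\sigma .$$
Then $L$ is a $K_0$-form of $\mathfrak g(K)$, the group $\Gamma$ consists of the $K_0$-points of its adjoint group, and $\mathfrak g_{(0)}=L_0/L_m$. Let $\langle\,,\rangle$ be the constant term of the Killing form $\kappa$. It is $\Gamma$-invariant, and $L_a^\perp=L_{1-a}$.

We take $X\in L_1$ *very general*. This means that $X$ avoids countably many hypersurfaces, each involving finitely many of its coefficients. Such $X$ exist because $\Bbbk$ has infinite transcendence degree over any countable subfield. By (F2), we may assume that $X$ is regular semisimple.

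**Step A.** *Only countably many cosets $gP\in\Gamma/P$ satisfy $X\in gL_1$.*

By the Cartan decomposition, $G(K)/G(O)$ is a countable union of $G(O)$-orbits, each a smooth variety. In a $\sigma$-stable orbit, the tangent space to the fixed locus at any point is the image of $\mathfrak g(O)^\sigma=L_0$. So the $P$-orbits in the fixed locus are open, and there are finitely many of them. Hence $\Gamma/P$ is a countable union of $P$-orbits.

The orbit $Y$ of $gP$ has dimension
$$\dim L_0/(L_0\cap gL_0)=\dim\,(L_0+gL_0)/L_0=\dim L_1/(L_1\cap gL_1).$$
The first equality holds because $g$ has determinant $1$ on $L$, and the second follows by duality. For large $M$ we have $L_M\subset yL_1$ for all $y\in Y$. The variety
$$\{(y,X')\in Y\times L_1/L_M: X'\in yL_1/L_M\}$$
therefore has the same dimension as $L_1/L_M$. Its general fibre over $L_1/L_M$ is finite, which proves the claim.

**Step B.** Identify $\mathfrak g^*$ with $\mathfrak g$, and let $\chi=(H_1,\dots,H_l)$, where the $H_j$ are $\vartheta$-eigenvectors. *The set $\Phi=\{X'\in L_1:\chi(X')=\chi(X)\}$ is a countable union of $P$-orbits.*

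Any $X'\in\Phi$ is conjugate to $X$ over $\overline{K_0}$. The conjugating elements form a torsor under a $K_0$-torus, the centraliser of $X$. This torsor is trivial, since $H^1(K_0,T)=1$ for every torus $T$ over the $C_1$-field $K_0$ [Se, II.3.3 and III.2.3]. So $X'=g^{-1}X$ with $g\in\Gamma$, and Step A applies.

**Step C.** *We have $[L,X]\cap L_1=[L_0,X]$.*

The polynomial $\Delta=\det\big(\kappa(dH_i,dH_j)\big)$ is invariant, and by (F1) it is nonzero on regular semisimple elements. Let $\nu$ be the $z$-adic valuation of $\Delta(X)$, and fix $M>2\nu$. Consider the map $\chi_M\colon L_1/L_M\to(O/z^M)^l$ induced by $\chi$. By generic smoothness, its fibre through $X$ is smooth at $X$, with tangent space $\ker d_X\chi_M$. Let $C$ be the irreducible component of this fibre through $X$.

Let $X'\in L_1$ represent a point of $C$. Since $\Delta$ is a polynomial in $\chi$, the valuation of $\Delta(X')$ is $\nu$. Consider the equation
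$$\chi\Big(X'+\sum_j c_j\,d_{X'}H_j\Big)=\chi(X).$$
At $c=0$ it holds modulo $z^M$ and has Jacobian determinant $\Delta(X')$. By Hensel's lemma it has a unique solution $c\in(z^{M-\nu}O)^l$. The $d_{X'}H_j$ are $\sigma$-eigenvectors, so uniqueness shows that the corrected element is $\sigma$-fixed. Thus $X'\in\Phi+L_{M-\nu}$.

By Step B, the image of $C$ in $L_1/L_{M-\nu}$ lies in countably many $P$-orbits. Since $C$ is irreducible and $\Bbbk$ is uncountable, it lies in the closure of one orbit. That orbit is the orbit of $X$, because the orbit of a very general point has maximal dimension.

Every element of $[L,X]\cap L_1$ is killed by $d_X\chi$, so it is tangent to $C$ at $X$. It therefore lies in $[L_0,X]+L_{M-\nu}$ for all large $M$. The $\Bbbk[[z^m]]$-submodule $[L_0,X]$ of $L_1$ is $z$-adically closed, so the claim follows.

**Step D.** Consider the linear form $\langle z^{-m}X,\cdot\rangle$ on $L_0/L_m=\mathfrak g_{(0)}$. An element $y\in L_0$ stabilises it exactly when $[z^{-m}y,X]\in L_0^\perp=L_1$. By Step C, this implies $y\in z^mL_0+\mathfrak c$, where $\mathfrak c$ is the centraliser of $X$ in $L_0$. The module $\mathfrak c$ is free of rank $l$ over $\Bbbk[[z^m]]$, and $z^mL_0=L_m$. So the stabiliser has dimension at most $l$, and $\operatorname{ind}\mathfrak g_{(0)}\le l$. The opposite inequality is the bound $\operatorname{rk}B\le2N$ from §3. ∎
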